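\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Three fixed points: a short proof]{Symplectic circle actions with three fixed points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jang's theorem that a symplectic circle action with exactly three fixed points on a compact, connected manifold is a linear action on $\CP^2$. The weights turn out to be the preimages of the weights of $\CP^2$ under an odd polynomial, and a parity count at the largest weight shows that this polynomial has degree one.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic circle action is a periodic flow, and its fixed points are the equilibria of the flow. When the action is Hamiltonian and the manifold is compact of dimension $2n$, Morse theory provides at least $n+1$ of them. Without a moment map this argument is unavailable, and one may ask which manifolds carry an action with very few fixed points. A single fixed point is impossible in positive dimension. Two fixed points force the dimension to be $2$ or $6$, by work of C.~Kosniowski \cite{Ko} and of A.~Pelayo and S.~Tolman \cite{PT}. D.~Jang \cite{J1} proved that three fixed points occur only on $\CP^2$.

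The difficulty in Jang's theorem is to show that the dimension is four. His proof, which he extended to almost complex manifolds in \cite{J2}, is an induction on the dimension with a long case analysis of the weights. The shortest earlier proof that we know is due to M.~Wiemeler \cite{W}, and it applies to all unitary manifolds. He shows that at most two Chern numbers are non-zero. He then excludes the dimensions $8k+4>4$ by the $2$-adic valuations of the coefficients in the signature theorem, the dimensions $8k\geq 16$ by an argument of J.~Hu \cite{Hu}, and dimension $8$ by a separate computation with the signature, the Todd genus and the $\chi_y$-genus.

The proof given here treats all dimensions at once. It uses no induction, no case analysis of the weights, and no arithmetic of Chern numbers or Bernoulli numbers. The dimension is determined from two classical fixed point formulas by elementary algebra. The weights of a linear action on $\CP^2$ are
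\[
\{a,a+b\},\qquad \{-a,b\},\qquad \{-b,-a-b\}.
\]
We show that the weights of any action with three fixed points are the preimages of three such pairs under one odd polynomial $f$ (Lemma \ref{poly}). Reducing modulo the largest weight then gives $\deg f=1$.

Several ingredients are borrowed, and we reprove them in the form we need. The pairing of weights in Lemma \ref{pair} goes back to A.~Hattori \cite{Ha}; the refinement we use combines \cite{JT} with \cite[Lemma 2.6]{T}, and appears as a multigraph without loops in \cite{J3}. Lemma \ref{sums} is a form of an argument of Wiemeler \cite[Lemma 3.1]{W}, which for the first Chern class is in \cite{PT}. A similar splitting of the weights into three families is used for oriented manifolds in \cite{Ku,J4}, and the passage from equal power sums to polynomials differing by a constant is standard in the Prouhet--Tarry--Escott problem. Comparing the sums of the weights at the two ends of the largest weight is an idea of \cite[Section 3]{J1}, and in dimension four we follow \cite{J1}. To our knowledge, the odd polynomial and the parity argument based on it are new.

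\begin{theorem}[Jang]\label{main}
Suppose that a symplectic circle action on a compact, connected symplectic manifold $M$ has exactly three fixed points. Then $M$ is equivariantly symplectomorphic to $\CP^2$, equipped with a positive multiple of the Fubini--Study form and a linear circle action.
\end{theorem}

\begin{proof}
The action preserves some compatible almost complex structure, so Proposition \ref{dim} gives $\dim M=4$. Now apply Proposition \ref{four}.
\end{proof}

\section{Background and notation}

Let $M$ be a compact almost complex manifold of dimension $2n$, with a circle action that preserves the almost complex structure and has finitely many fixed points. At a fixed point $p$, the representation $T_pM$ has $n$ non-zero integer weights. We write $\Sigma_p$ for the multiset of these weights, $e_p$ for their product, and $N_p(w)$ for the multiplicity of $w$ in $\Sigma_p$.

For a multiset $A$ of integers, put $-A=\{-w : w\in A\}$ and $s_k(A)=\sum_{w\in A}w^k$. Unions of multisets add multiplicities. We write $A\equiv B \pmod k$ if $A$ and $B$ give the same multiset of residues modulo $k$.

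The first formula we need says that an equivariant cohomology class of degree less than $2n$ integrates to zero. We apply it to polynomials in the equivariant Chern classes and to the equivariant symplectic class.

\begin{theorem}[Localization \cite{AB,BV}]\label{loc}
If $g$ is a symmetric polynomial in $n$ variables of degree less than $n$, not necessarily homogeneous, then
\[
\sum_{p\in M^{S^1}}\frac{g(\Sigma_p)}{e_p}=0 .
\]
If $M$ is symplectic, $n\geq2$, and the action has a moment map $H$, then also $\sum_p H(p)/e_p=0$.
\end{theorem}

The second is the rigidity of the $\chi_y$-genus, a standard consequence of the Atiyah--Singer fixed point theorem.

\begin{theorem}[Rigidity \cite{HT,L}]\label{rigid}
The rational function
\[
\sum_{p\in M^{S^1}}\ \prod_{w\in\Sigma_p}\frac{1-y\,t^{w}}{1-t^{w}}
\]
of the indeterminates $y$ and $t$ does not depend on $t$.
\end{theorem}

The remaining two results concern dimension four and are used only in Section \ref{secfour}.

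\begin{theorem}[McDuff \cite{M}]\label{mcduff}
On a compact, connected symplectic $4$-manifold, every symplectic circle action with a fixed point is Hamiltonian.
\end{theorem}

Consider an effective Hamiltonian circle action with isolated fixed points on a compact, connected symplectic $4$-manifold. Each weight $k\geq2$ at a fixed point is tangent to an invariant sphere with generic stabilizer $\Z_k$, and the weight of this sphere at its other pole is $-k$. The \emph{graph} of the action has the fixed points as vertices, labelled by the values of the moment map. Each such sphere gives an edge, labelled $k$, between its poles.

\begin{theorem}[Karshon {\cite[Theorem 4.1]{Ka}}]\label{karshon}
Two such actions with isomorphic labelled graphs are equivariantly symplectomorphic.
\end{theorem}

\section{Preliminaries}

We first pair off the weights. The point is that the two members of a pair lie at different fixed points.

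\begin{lem}\label{pair}
The weights at all the fixed points, counted with multiplicity, can be arranged in pairs, each consisting of a weight $k>0$ at a fixed point $p$ and a weight $-k$ at a fixed point $q\neq p$ with $\Sigma_p\equiv\Sigma_q\pmod k$.
\end{lem}

\begin{proof}
Fix $k\geq1$ and a component $Z$ of $M^{\Z_k}$. This is a compact, invariant, almost complex submanifold. Its weights at a fixed point $p\in Z$ are the elements of $\Sigma_p$ divisible by $k$; let $\nu_p$ be the number of these that are negative. As a power series in $t$,
\[
\frac{1-yt^w}{1-t^w}=
\begin{cases}
1+(1-y)t^{w}+\cdots, & w>0,\\
y-(1-y)t^{|w|}+\cdots, & w<0 .
\end{cases}
\]
Apply Theorem \ref{rigid} to $Z$. The coefficient of $t^k$ must vanish, so
\[
\sum_{p\in Z^{S^1}}N_p(k)\,y^{\nu_p}=\sum_{q\in Z^{S^1}}N_q(-k)\,y^{\nu_q-1}.
\]
We can therefore pair the weights $k$ in $Z$ with the weights $-k$ in $Z$ so that a weight at $p$ is paired with one at $q$ only if $\nu_q=\nu_p+1$. In particular $q\neq p$. Since $Z$ is connected, the representation of $\Z_k$ on $T_zM$ is the same for all $z\in Z$, and so $\Sigma_p\equiv\Sigma_q\pmod k$. Doing this for every $k$ and $Z$ pairs all the weights.
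\end{proof}

From now on, $M$ is connected and has exactly three fixed points. In particular $n>0$.

\begin{lem}\label{sums}
If $1\leq k<n/2$, then $s_k(\Sigma_p)$ is the same at all three fixed points.
\end{lem}

\begin{proof}
Name the fixed points $p,q,r$ in any order. The symmetric polynomial $g=(s_k-s_k(\Sigma_q))(s_k-s_k(\Sigma_r))$ has degree $2k<n$ and vanishes on $\Sigma_q$ and $\Sigma_r$. By Theorem \ref{loc} it vanishes on $\Sigma_p$. Thus each of the three values of $s_k$ equals one of the other two, so all three are equal.
\end{proof}

For a fixed point $p$, let $P_p(x)=\prod_{w\in\Sigma_p}(x-w)$. The next lemma is the main step.

\begin{lem}\label{poly}
The integer $n$ is even. There are an odd monic polynomial $f\in\Z[x]$ of degree $n/2$, positive integers $a$, $b$ and $c=a+b$, and a labelling $p,q,r$ of the fixed points such that
\[
P_p=(f-a)(f-c),\qquad P_q=(f+a)(f-b),\qquad P_r=(f+b)(f+c).
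\]
\end{lem}

\begin{proof}
Call the fixed points $p_1,p_2,p_3$, with indices modulo $3$, and write $\Sigma_i$ and $P_i$ for $\Sigma_{p_i}$ and $P_{p_i}$. Choose a pairing as in Lemma \ref{pair}. Let $A_i$ be the multiset of weights at $p_i$, of either sign, whose partners lie at $p_{i+1}$. The other weights at $p_i$ have their partners at $p_{i-1}$, so
\begin{equation}\label{split}
\Sigma_i=A_i\cup(-A_{i-1}).
\end{equation}
Since $|A_i|+|A_{i-1}|=n$ for all $i$, the three multisets have the same size $m$, and $n=2m$.

Let $1\leq k<m$. By Lemma \ref{sums} and \eqref{split}, the number
\[
s_k(A_i)+(-1)^k s_k(A_{i-1})
\]
does not depend on $i$. For even $k$ this gives $s_k(A_1)=s_k(A_2)=s_k(A_3)$ at once. For odd $k$ these three equal numbers add up to zero, so they vanish, and the same conclusion holds. By Newton's identities, the polynomials $\prod_{w\in A_i}(x-w)$ differ only in their constant terms. Hence
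\[
\prod_{w\in A_i}(x-w)=f(x)-\alpha_i ,
\]
where $f\in\Z[x]$ is monic of degree $m$, $f(0)=0$, and the $\alpha_i$ are non-zero integers. By \eqref{split},
\begin{equation}\label{factor}
P_i(x)=(-1)^m\bigl(f(x)-\alpha_i\bigr)\bigl(f(-x)-\alpha_{i-1}\bigr).
\end{equation}

As $n$ is even, $P_i(0)=e_{p_i}$. The other coefficients of $P_i$ are, up to sign, the elementary symmetric polynomials of degree less than $n$ in the weights. Theorem \ref{loc} and \eqref{factor} therefore give
\[
0=\sum_{i}\frac{P_i(x)-P_i(0)}{P_i(0)}
=\sum_i\left(\frac{f(x)f(-x)}{\alpha_i\alpha_{i-1}}-\frac{f(x)}{\alpha_i}-\frac{f(-x)}{\alpha_{i-1}}\right).
\]
Multiplying by $\alpha_1\alpha_2\alpha_3$, we obtain
\[
(\alpha_1+\alpha_2+\alpha_3)\,f(x)f(-x)=(\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1)\bigl(f(x)+f(-x)\bigr).
\]
The coefficient of $x^{2m}$ shows that $\alpha_1+\alpha_2+\alpha_3=0$. Then
\[
\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1=-\tfrac12(\alpha_1^2+\alpha_2^2+\alpha_3^2)\neq0,
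\]
so $f(x)+f(-x)=0$. Thus $f$ is odd, $m$ is odd, and \eqref{factor} becomes
\[
P_i=(f-\alpha_i)(f+\alpha_{i-1}).
\]

After a cyclic shift of the indices, $\alpha_1$ and $\alpha_2$ have the same sign. If they are positive, take $(a,b)=(\alpha_1,\alpha_2)$ and $(p,q,r)=(p_1,p_2,p_3)$. If they are negative, take $(a,b)=(-\alpha_2,-\alpha_1)$ and $(p,q,r)=(p_3,p_2,p_1)$.
\end{proof}

\section{The largest weight}

We now show that $f$ is linear. No symplectic form is needed, so this also reproves the almost complex version of the theorem \cite{J2}.

\begin{pro}\label{dim}
Suppose that a circle action on a compact, connected almost complex manifold $M$ preserves the almost complex structure and has exactly three fixed points. Then $\dim M=4$, and the weights are
\begin{equation}\label{weights}
\Sigma_p=\{a,c\},\qquad \Sigma_q=\{-a,b\},\qquad \Sigma_r=\{-b,-c\}
\end{equation}
for some positive integers $a$, $b$ and $c=a+b$.
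\end{pro}

\begin{proof}
We use the notation of Lemma \ref{poly}. All roots of $f-a$ and $f-c$ are weights at $p$, and so they are integers. Let $d$ be the largest root of $f-c$. Then $f(x)>c$ for $x>d$, and $d>0$ because $f(0)=0$. Since $f$ is odd and every weight $w$ satisfies $|f(w)|\leq c$, all weights lie in $[-d,d]$.

Since $f(\pm d)=\pm c$, the weight $d$ occurs only at $p$ and the weight $-d$ only at $r$. Each occurs just once. Indeed, the roots of the monic polynomial $f-a$ are all real and less than $d$, so $f'(-d)=f'(d)>0$. These two weights must be partners in Lemma \ref{pair}, and hence $\Sigma_p\equiv\Sigma_r\pmod d$.

Remove $d$ from $\Sigma_p$ and $-d$ from $\Sigma_r$. The remaining weights lie in $(-d,d)$. We can list them as $u_1,\dots,u_{n-1}$ at $p$ and $v_1,\dots,v_{n-1}$ at $r$, with $u_j\equiv v_j\pmod d$. Now $u_j\neq v_j$, because $f(u_j)>0>f(v_j)$. Therefore $u_j-v_j=\pm d$ for every $j$. As $n-1$ is odd,
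\[
s_1(\Sigma_p)-s_1(\Sigma_r)=2d+\sum_{j=1}^{n-1}(u_j-v_j)
\]
is an odd multiple of $d$, and in particular is not zero. If $n>2$, this contradicts Lemma \ref{sums} with $k=1$. Hence $n=2$ and $f(x)=x$, and \eqref{weights} follows from Lemma \ref{poly}.
\end{proof}

\section{The four-dimensional case}\label{secfour}

It remains to recover the symplectic manifold from its weights.

\begin{pro}\label{four}
Theorem \ref{main} holds when $\dim M=4$.
\end{pro}

\begin{proof}
Dividing the circle by the kernel of the action, we may assume that the action is effective. The weights are given by \eqref{weights}, and effectiveness makes $a,b,c$ pairwise coprime. By Theorem \ref{mcduff} there is a moment map $H$. We use the sign convention in which the weights at a minimum of $H$ are positive.

We compute the graph. Those of $a,b,c$ that exceed $1$ are distinct. So the edges are $pq$, $qr$ and $pr$, with labels $a$, $b$ and $c$ respectively, where an edge is omitted if its label is $1$. By Theorem \ref{loc},
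\[
\frac{H(p)}{ac}-\frac{H(q)}{ab}+\frac{H(r)}{bc}=0 .
\]
Since $c=a+b$, this says that
\[
H(q)-H(p)=\lambda a,\qquad H(r)-H(q)=\lambda b
\]
for some real $\lambda$. The non-constant function $H$ has its minimum at $p$ and its maximum at $r$, so $\lambda>0$. Thus $a$, $b$ and $\lambda$ determine the graph, up to adding a constant to $H$.

The action $z\cdot[z_0:z_1:z_2]=[z_0:z^az_1:z^cz_2]$ on $\CP^2$ is effective and has the weights \eqref{weights}, so the same description applies to it. Rescale the Fubini--Study form to obtain the same $\lambda$, and add a suitable constant to the moment map. The two graphs are then isomorphic, and Theorem \ref{karshon} gives the required equivariant symplectomorphism.
\end{proof}

\begin{thebibliography}{AB}

\bibitem[AB]{AB} M. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[BV]{BV} N. Berline and M. Vergne, \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris \textbf{295} (1982), 539--541.

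\bibitem[Ha]{Ha} A. Hattori, \emph{$S^1$-actions on unitary manifolds and quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1985), 433--486.

\bibitem[HT]{HT} A. Hattori and H. Taniguchi, \emph{Smooth $S^1$-action and bordism}, J. Math. Soc. Japan \textbf{24} (1972), 701--731.

\bibitem[Hu]{Hu} J. Hu, \emph{Almost complex manifolds with total Betti number three}, preprint, 2021.

\bibitem[J1]{J1} D. Jang, \emph{Symplectic periodic flows with exactly three equilibrium points}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 1930--1963; arXiv:1210.0458.

\bibitem[J2]{J2} D. Jang, \emph{Circle actions on almost complex manifolds with isolated fixed points}, J. Geom. Phys. \textbf{119} (2017), 187--192; arXiv:1510.00952.

\bibitem[J3]{J3} D. Jang, \emph{Circle actions on 8-dimensional almost complex manifolds with 4 fixed points}, arXiv:2001.10699.

\bibitem[J4]{J4} D. Jang, \emph{Circle actions on oriented manifolds with 3 fixed points}, arXiv:2107.09424.

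\bibitem[JT]{JT} D. Jang and S. Tolman, \emph{Hamiltonian circle actions on eight dimensional manifolds with minimal fixed sets}, Transform. Groups \textbf{22} (2017), 353--359; arXiv:1408.6580.

\bibitem[Ka]{Ka} Y. Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. \textbf{141} (1999), no.~672.

\bibitem[Ko]{Ko} C. Kosniowski, \emph{Holomorphic vector fields with simple isolated zeros}, Math. Ann. \textbf{208} (1974), 171--173.

\bibitem[Ku]{Ku} A. Kustarev, \emph{Universality of actions on $\mathbb{H}P^2$}, arXiv:1401.4731.

\bibitem[L]{L} P. Li, \emph{The rigidity of Dolbeault-type operators and symplectic circle actions}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1987--1995; arXiv:1007.4665.

\bibitem[M]{M} D. McDuff, \emph{The moment map for circle actions on symplectic manifolds}, J. Geom. Phys. \textbf{5} (1988), 149--160.

\bibitem[PT]{PT} A. Pelayo and S. Tolman, \emph{Fixed points of symplectic periodic flows}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 1237--1247.

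\bibitem[T]{T} S. Tolman, \emph{On a symplectic generalization of Petrie's conjecture}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3963--3996.

\bibitem[W]{W} M. Wiemeler, \emph{On circle actions with exactly three fixed points}, arXiv:2303.15396.

\end{thebibliography}

\end{document}
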